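\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Simplifying fold maps in even codimension]{Simplifying fold maps
to Euclidean spaces in even codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A fold map is image simple if it embeds its singular point set. Let $p \geq 2$, and let $M$ be a closed manifold of dimension $n \geq 6p$ with $n-p$ even and with arbitrary fundamental group. We prove that $M$ admits an image simple fold map into $\R^p$ if and only if it admits a fold map whose restriction to the singular point set is regularly homotopic to an embedding. The folds of small index can moreover be placed on concentric spheres in the order of their indices. In particular, such maps exist on all stably parallelizable manifolds of these dimensions, including hyperbolic manifolds of arbitrarily large volume. For $p=3$ they exist whenever a fold map exists, while for $p=9$ we show that they need not. The proof combines the Galatius--Randal-Williams theorem with a filling of commutators by circles of folds and a surgery technique that creates no crossings of singular values.
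\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Every closed manifold carries a Morse function whose critical values are pairwise distinct and increase with the index. For maps into $\R^p$ with $p \geq 2$, the role of Morse functions is played by fold maps. Their existence is governed by the $h$--principles of Eliashberg \cite{El} and Ando \cite{An} (see also \cite{SSS}). For instance, a closed stably parallelizable $n$--manifold has a fold map into $\R^p$ for every $p \leq n$.

The singular values of a fold map form an immersed hypersurface, and the counterpart of having distinct critical values is that this hypersurface be embedded. Following Saeki \cite{Sa}, we then call the map \emph{image simple}. This is a condition on pairs of distant points, so the above $h$--principles do not apply to it. We are led to the following form of \cite[Problem~1.1]{Sa}.

\begin{problem}\label{prob1}
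Which closed $n$--manifolds admit an image simple fold map into $\R^p$? Can the singular values of such a map be ordered by index?
\end{problem}

The known results point in two directions. When $n-p=1$, the condition is rigid. A closed orientable $3$--manifold has such a map into the plane only if it is a graph manifold \cite{Sa96}. More generally, Gromov \cite{Gr} bounded from below the number of self-crossings of the singular values of a generic map into $\R^{n-1}$ in terms of the simplicial volume. On the other hand, when $p=2$ and $n$ is even, crossings can always be avoided if one cusp is allowed. This is the subject of Baykur--Saeki \cite{BS} for $n=4$ and of Saeki \cite{Sa} in general; see also \cite{SS}. Their arguments use moves for curves on a surface. For $p \geq 3$, the existence results known to us concern special classes of manifolds, such as those with round fold maps \cite{Ki}.

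In this paper we treat all target dimensions. Our main result, Theorem~\ref{thm1}, is an existence $h$--principle. Let $p \geq 2$, let $n \geq 6p$, and let $n-p$ be even. Then \emph{a closed connected $n$--manifold admits an image simple fold map into $\R^p$ if and only if it admits a fold map $f$ whose restriction to the singular point set $S(f)$ is regularly homotopic to an embedding.} It is even enough to have the bundle data of such a map (Definition~\ref{def:formal}). No assumption is made on the fundamental group or on orientability. In the maps that we construct, the folds of absolute index at most $(n-3p)/2$ lie over concentric spheres in the order of their indices, and they correspond to the critical points of these indices of any given Morse function.

It follows that every stably parallelizable manifold in this range has an image simple fold map (Corollary~\ref{cor1}). This applies to hyperbolic manifolds of arbitrarily large volume, so Gromov's inequality has no analogue in these codimensions (Corollary~\ref{cor2}). For $p=3$ and odd $n \geq 19$, an image simple fold map exists as soon as a fold map does (Corollary~\ref{cor3}). This is false for $p=9$ (Theorem~\ref{thm2}), so the regular homotopy condition cannot be dropped.

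The proof first finds an image simple fold map on a manifold normally cobordant to the given one, and then carries that map through the surgeries. The first step uses the generalization of the Madsen--Weiss theorem due to Galatius and Randal-Williams \cite{GRW}, which produces fiber bundles up to a plus construction. We show that the $2$--cells of the plus construction can be covered by image simple fold maps. The pattern of combining a homology equivalence with a filling of commutators is borrowed from the Mather--Thurston theory of foliations \cite{Th}. Folds and homological stability were related in the opposite direction by Eliashberg, Galatius and Mishachev \cite{EGM}, who removed folds in order to prove the Madsen--Weiss theorem.

Here is the plan of the paper. In \S\ref{section2}, we recall fold maps and define their formal counterparts. In \S\ref{section3}, we show that a fold map with large absolute indices has many families of sections. In \S\ref{section4}, we use these families to perform surgeries at the cost of one new sphere of folds. In \S\ref{section5}, we fill commutators. In \S\ref{section6}, we solve the problem up to cobordism. In \S\ref{section7}, we prove the main theorem and its corollaries. The example for $p=9$ is in \S\ref{section8}.

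Manifolds are smooth, corners are rounded when necessary, and $I$ is a closed interval. A map is $a$--connected if it is bijective on $\pi_i$ for $i<a$ and surjective on $\pi_a$. In \S\S\ref{section2}--\ref{section7} we assume
$$p \geq 2, \qquad n \geq 6p, \qquad d = n-p = 2m.$$
These assumptions imply
\begin{equation}\label{eq:range}
m \geq p+3, \qquad n/2 \leq 2(m-p).
\end{equation}

\section{Fold maps and their formal counterparts}\label{section2}

\begin{defn}
Let $f$ be a smooth map whose source has dimension $d$ more than its target. A singular point of $f$ is a \emph{fold} if $f$ has the local form
$$(t, x_1, \ldots, x_{d+1}) \mapsto (t, -x_1^2 - \cdots - x_i^2 + x_{i+1}^2 + \cdots + x_{d+1}^2).$$
Its \emph{absolute index} is $\min\{i, d+1-i\}$. We call $f$ a \emph{fold map} if its singular point set $S(f)$ consists of folds, and \emph{image simple} if in addition $f|_{S(f)}$ is an embedding.
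\end{defn}

The pullback of an image simple fold map along a map transverse to its singular values is again an image simple fold map, and no new absolute indices occur.

Let $g$ be a fold map from an $n$--manifold to $\R^p$, with $H=S(g)$ compact. Since $d+1$ is odd, the index distinguishes the two sides of the immersion $g|_H$. By the Morse lemma with parameters, we can write
$$g(y,w) = c(y, \langle Jw, w\rangle), \qquad y \in H,\ w \in \nu_y,$$
near $H$. Here $\nu$ is the normal bundle of $H$, $J$ is a symmetric involution of $\nu$, and $c : H \times \R \to \R^p$ is an immersion. Along the sphere bundle of $\nu$, the epimorphism $dg$ is homotopic to
$$\varphi_{c,J} = dc \circ (\id_{TH} \oplus \langle Jw, \cdot\,\rangle) : TH \oplus \nu \to \R^p .$$

A \emph{stable epimorphism} on a manifold $M$ is a bundle epimorphism $TM \oplus \R^N \to \R^p \oplus \R^N$, where $N$ may be increased at will.

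\begin{defn}\label{def:formal}
A \emph{formal image simple fold map} on $M$ is a triple $(H,g,\varphi)$, where $H \subset \Int M$ is a closed $(p-1)$--dimensional submanifold, possibly empty, $g$ is an image simple fold map from a neighborhood of $H$ to $\R^p$ with $S(g)=H$, and $\varphi$ is a stable epimorphism on $M \setminus H$ that equals $dg$ near $H$.
\end{defn}

The existence of $\varphi$ depends only on the stable homotopy class of $\varphi_{c,J}$.

\begin{lem}\label{lem:formal}
Let $M$ be a closed $n$--manifold.
\begin{enumerate}
\item If $M$ has a formal image simple fold map, then it has one whose absolute indices all equal $m$.
\item If $M$ has a fold map $f$ into $\R^p$ with $f|_{S(f)}$ regularly homotopic to an embedding, then it has a formal image simple fold map.
\item If $p \leq 3$, then any fold map of $M$ into $\R^p$ suffices in \textup{(2)}.
\end{enumerate}
\end{lem}

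\begin{proof}
(1) If an eigenbundle of $J$ has rank at least $m+2$ over a component of $H$, then it contains a trivial plane bundle. Change the sign of $J$ on this plane bundle. The new involution is homotopic to $J$ through automorphisms of $\nu$, so the class of $\varphi_{c,J}$ is unchanged. Repeat until the ranks are $m$ and $m+1$.

(2) The regular homotopy extends to one of $c$, and so gives a homotopy of $\varphi_{c,J}$.

(3) The manifold $H=S(f)$ is orientable of dimension at most $2$. Hence there is an embedding $c' : H \times \R \to \R^p$ with $dc' = \chi \cdot dc$ along $H$, where $\chi : H \to GL_p^+(\R)$. The stable homotopy class of $\chi$ is determined by a class in $H^1(H;\Z/2)$. Write this class as $w_1(L)$ for a line bundle $L \subset H \times \R^3$. Let $\iota : H \to SO(4)$ be $-1$ on $L \oplus \R$ and $+1$ on its orthogonal complement. Turning a line by $\pi$ turns its reflection by $2\pi$, so $\iota$ is stably homotopic to $\chi$.

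By (\ref{eq:range}), the larger eigenbundle of $J$ contains a trivial bundle of rank $4$, on which we let $\iota$ act. Then $J\iota$ is a symmetric involution. Replacing $c$ by $c'$, or $J$ by $J\iota$, has the same effect on the stable class of $\varphi_{c,J}$ as taking the direct sum with $\iota$. As $\iota^2=1$, the epimorphisms $\varphi_{c',J\iota}$ and $\varphi_{c,J}$ are stably homotopic.
\end{proof}

Most of our work takes place in the following relative setting.

\begin{defn}
Let $F_0$ be a compact connected $d$--manifold with nonempty boundary. A compact $n$--manifold $X$ is \emph{bordered} (by $F_0$) if a neighborhood of $\partial X$ is identified with a neighborhood of the boundary in $F_0 \times D^p$. A map $f : X \to D^p$ is \emph{bordered} if it equals the projection $\pr$ near $\partial X$ and $f^{-1}(\partial D^p) = F_0 \times \partial D^p$. We regard $F_0$ as the fiber over a point of $\partial D^p$.
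\end{defn}

\section{Sections of fold maps}\label{section3}

For a fold map $f : X \to D^p$, put $X^\circ = X \setminus S(f)$. The inclusion $X^\circ \to X$ is $d$--connected, and $f|_{X^\circ}$ is a submersion. For $\Lambda \subset D^p$, put $X_\Lambda = X^\circ \cap f^{-1}(\Lambda)$. A map $u$ from a subset of a product $C \times D^p$ to $X$ is \emph{fiber preserving} if $f \circ u$ is the projection.

\begin{prop}\label{prop:sec}
Let $f : X \to D^p$ be a bordered image simple fold map whose absolute indices are at least $a+1$, where $a \geq 2$.
\begin{enumerate}
\item For every $b \in D^p$, the inclusion $X_b \to X^\circ$ is $a$--connected.
\item If $q+p \leq 2a$, then every map $D^q \times D^p \to X^\circ$ that is fiber preserving on $\partial(D^q \times D^p)$ is homotopic, relative to the boundary, to a fiber preserving map.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Gamma = f(S(f))$. Each component of $\Gamma$ separates $D^p$. Over a tubular neighborhood $\Gamma \times [-1,1]$, the map $f$ is a family of Morse functions parametrized by $\Gamma$, each with one critical point. A fiberwise gradient flow shows two things. First, $X_\Gamma \to \Gamma$ is a fiber bundle. Second, if $U$ is the closure of a component of $D^p \setminus \Gamma$, then $X_U$ is obtained from a fiber bundle over $U$ by deleting the vanishing spheres over $U \cap \Gamma$. These spheres have codimension at least $a+1$ in the fibers.

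Using a smooth triangulation, identify $D^p$ with a cube so that $\Gamma$ is a polyhedron. Choose finitely many hyperplanes such that $\Gamma$ is a union of cells of their arrangement. For every polyhedron $\Lambda$, the space $X_\Lambda$ is locally the product of $\Lambda$ and a manifold. Hence the inclusions among these spaces are cofibrations.

We prove (1) and (2) with $D^p$, $X^\circ$ and $p$ replaced by $\Lambda$, $X_\Lambda$ and $\dim \Lambda$, for every convex polytope $\Lambda$ in the cube. We use induction on the number of hyperplanes that \emph{cut} $\Lambda$, that is, have points of $\Lambda$ strictly on both sides.

Suppose that this number is zero. Then the relative interior of $\Lambda$ lies in $\Gamma$ or is disjoint from $\Gamma$. In both cases $X_\Lambda$ is an open subset of a product $F \times \Lambda$ that contains $F \times \Int \Lambda$. Each of its fibers is $F$, or the complement in $F$ of a sphere of codimension at least $a+1$. Contracting $\Lambda$ linearly to an interior point shows that $X_\Lambda \simeq F$, which gives (1). For (2), keep the $F$--component of the given map and deform its $\Lambda$--component linearly to the projection. This homotopy stays in $X_\Lambda$.

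Now suppose that a hyperplane cuts $\Lambda$ into $\Lambda_1$ and $\Lambda_2$, and put $\Lambda_0 = \Lambda_1 \cap \Lambda_2$. The inductive hypothesis applies to all three. Write $X_i = X_{\Lambda_i}$. Comparison with a fiber over $\Lambda_0$ shows that $X_0 \to X_1$ and $X_0 \to X_2$ are $a$--connected. Hence so are the inclusions of $X_1$ and $X_2$ into $X_\Lambda = X_1 \cup_{X_0} X_2$, and (1) follows.

By the Blakers--Massey theorem \cite[Theorem~2.3]{Go}, the inclusion of $X_0$ into the space of paths in $X_\Lambda$ from $X_1$ to $X_2$ is $(2a-1)$--connected. Let $u : D^q \times \Lambda \to X_\Lambda$ be as in (2). Identify its source with a round ball whose equatorial disk is $D^q \times \Lambda_0$. Restricting $u$ to the vertical chords gives a map from this disk to the path space, which sends the boundary into $X_0$. The disk has dimension at most $2a-1$, so this map can be compressed into $X_0$ relative to the boundary.

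The tracks of the two ends of the paths during the compression are maps of the two half balls into $X_1$ and $X_2$. The track of the paths is a homotopy, relative to the boundary, from $u$ to the union of these two maps. Thus we may assume $u(D^q \times \Lambda_i) \subset X_i$ for $i=0,1,2$. Apply the inductive hypothesis over $\Lambda_0$, extend the homotopy within $X_1$ and $X_2$, and then apply the inductive hypothesis over $\Lambda_1$ and $\Lambda_2$.
\end{proof}

\section{Surgery on image simple fold maps}\label{section4}

Call a bordered manifold \emph{good} if it has a bordered image simple fold map whose absolute indices are at least $m-p+1$. The aim of this section is the following.

\begin{prop}\label{prop:surg}
Let $X$ and $X'$ be bordered by $F_0$, with $F_0 \to X$ being $(m-1)$--connected. Suppose that
\begin{enumerate}
\item $X'$ has a bordered image simple fold map whose absolute indices are at least $m-1$, and
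\item there are a cobordism $W$ from $X'$ to $X$ relative to the boundary, a map $r : W \to X$ with $r|_X$ homotopic to the identity, and a stable isomorphism $TW \cong r^*TX$.
\end{enumerate}
Then $X$ is good.
\end{prop}

For the next two lemmas, let $X$ be good, with map $f : X \to D^p$. Let $m-1 \leq k \leq n/2$ and put $j = k-p$. Then $j \geq 2$. Proposition~\ref{prop:sec} applies with $a=m-p$, and $k \leq 2a$ by (\ref{eq:range}).

Choose a concentric disk $D' \subset \Int D^p$ whose boundary lies in the collar over which $f$ is the given projection. A small disk $D^d \subset \Int F_0$ near $\partial F_0$ gives a chart $D^d \times D^p \subset X$ on which $f = \pr$. Take a standard disk $D^{j+1} \subset \Int D^d$ and a point $x_0 \in S^j = \partial D^{j+1}$. We write
$$S^k = \partial(D^{j+1} \times D') = (S^j \times D') \cup (D^{j+1} \times \partial D')$$
and call the second piece the \emph{cap}.

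\begin{defn}
A map $e : S^k \to X^\circ \cap \Int X$ is \emph{horizontal} if it equals the inclusion near the cap, it is fiber preserving on $S^j \times D'$, and its restriction to $\{x_0\} \times D'$ is homotopic to the inclusion relative to the boundary.
\end{defn}

\begin{lem}\label{lem:hor1}
Surgery on a horizontal embedded sphere, with any framing, produces a good manifold.
\end{lem}

\begin{proof}
The standard normal framing of $\partial(D^{j+1} \times D')$ in the chart gives a framing of the cap. The normal bundle of $e$ is stably $e^*TX - TS^k$. By the last condition in the definition, the framing of the cap therefore extends stably over $\{x_0\} \times D'$. It extends unstably as well, since the rank $n-k$ exceeds $p$. The union of the cap and $\{x_0\} \times D'$ is contractible. So, after a homotopy and possibly a reflection, the given framing is standard on the cap.

Round the corners symmetrically. Over an annulus $I \times S^{p-1}$ around $\partial D'$, the framed sphere is then $\Delta \times S^{p-1}$, where $\Delta \subset F_0 \times I$ is a standard framed $(j+1)$--disk with boundary in the inner end. Let $D''$ be the disk inside this annulus. Split the disk used in the surgery accordingly, as
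$$D^{k+1} = (D^{j+1} \times D'') \cup (D^{j+2}_+ \times S^{p-1}),$$
where $D^{j+2}_+$ is a half disk.

Over $D''$, the surgery replaces a fiberwise tubular neighborhood $S^j \times D^{d-j} \times D'' \subset X^\circ$ by $D^{j+1} \times S^{d-j-1} \times D''$. We extend $f$ by the projection, which creates no singular points.

Over the annulus, the result is $V \times S^{p-1}$. Here $V$ is obtained from $F_0 \times I$ by removing a tubular neighborhood of $\Delta$ and gluing in $D^{j+2}_+ \times S^{d-j-1}$ along $\Delta \times S^{d-j-1}$. This gluing only adds a collar. Since $\Delta$ is standard, $V$ is obtained from a collar of its outer end by attaching one trivial handle of index $d-j-1$. We extend $f$ by the product of the corresponding Morse function $V \to I$ with $\id_{S^{p-1}}$.

The new singular values form one sphere, which is disjoint from the old ones. Its absolute index is $\min\{j+2,\, d-j-1\} \geq m-p+1$.
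\end{proof}

We use one result on embedding spaces. In codimension $c \geq 3$, spaces of concordance embeddings are $(c-3)$--connected; see \cite{Hu}, \cite[Proposition~2.6]{BLR} and \cite[Remark~1.1]{GKK}. Hence the map from embeddings to block embeddings is $(c-2)$--connected. For us this means:
\begin{itemize}
\item[$(\ast)$] if $F$ is a $d$--manifold and $p \leq d-j-2$, then a proper embedding $S^j \times D^p \to (\Int F) \times D^p$ that is fiber preserving near the boundary is isotopic, relative to the boundary, to a fiber preserving embedding.
\end{itemize}
The inequality holds here because $j+p \leq n/2 \leq d-2$.

\begin{lem}\label{lem:hor2}
An embedding $e_0 : S^k \to \Int X$ is isotopic to a horizontal embedding if $2k<n$, and regularly homotopic to one if $2k=n$.
\end{lem}

\begin{proof}
Deform $e_0$ into $X_{D'}$ so that it equals the inclusion on the contractible union of the cap and $\{x_0\} \times D'$. The rest of $S^k$ is one cell $D^j \times D'$. By Proposition~\ref{prop:sec}~(2), $e_0$ is homotopic to a horizontal map $e$. As $f|_{X^\circ}$ is a submersion, we may take $e$ smooth and generic among horizontal maps. Its double point set then has dimension $2j+p-d = 2k-n$. So $e$ is an embedding if $2k<n$. If $2k=n$, it is an immersion with finitely many transverse double points, all over regular values. If $2k \leq n-2$, homotopic embeddings are isotopic, and we are done.

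For the two remaining cases we use a horizontal version of a finger move. Let $\gamma \in \pi_1(X)$, and let $b \in \Int D'$ be any point, possibly a singular value, over which $e$ has no double point. By Proposition~\ref{prop:sec}~(1), $\gamma$ is represented by an arc in $X_b$ from $e(S^j \times \{b\})$ to itself. Over a small ball around $b$, the spheres and the arc lie in a product chart of the submersion $f|_{X^\circ}$, in which the sphere is constant.

Pull a small piece of the sphere along the arc, by a fiberwise isotopy that is damped out near the boundary of the ball. Over a smaller ball $B$ around $b$, we obtain fiber coordinates in $\R^j \times \R^j \times \R^{d-2j}$ in which the sphere has the two sheets
$$\R^j \times \{0\} \times \{0\} \quad\text{and}\quad \{0\} \times \R^j \times \{\delta_0\}, \qquad \delta_0 \neq 0.$$
Let $\delta : B \to \R^{d-2j}$ equal $\delta_0$ near $\partial B$. Over $b' \in B$, move the central part of the second sheet to the height $\delta(b')$. The result is horizontal. Its new double points lie over the zeros of $\delta$ and have group element $\gamma$.

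Suppose $2k = n-1$, so that $d-2j = p+1$. The homotopic embeddings $e$ and $e_0$ are regularly homotopic. The track of a regular homotopy in $X \times I$ has a self-intersection invariant $\mu$ in a quotient of $\Z[\pi_1(X)]$ (see \cite[Chapter~5]{Wa}). Take $\delta : (B, \partial B) \to (\R^{p+1} \setminus \{0\}, \delta_0)$ of degree $\pm 1$. This changes $e$ to another horizontal embedding, and changes $\mu$ by $\pm\gamma$. So we can arrange $\mu=0$. The Whitney trick then gives a concordance from $e$ to $e_0$, and Hudson's theorem \cite{Hu} gives an isotopy.

Suppose $2k=n$, so that $d-2j=p$. After adding some local kinks, $e$ becomes regularly homotopic to $e_0$, and then has $\mu=0$. We assign these kinks to one component of $D' \setminus f(S(f))$, to be inserted in a moment. For each component $U$, let $\mu_U$ be the sum of the contributions of the double points over $U$ and of the kinks assigned to $U$. Then $\sum_U \mu_U = 0$.

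Perform a finger move at a singular value $b$, choosing $\delta$ with exactly two zeros, of opposite signs and on opposite sides of $f(S(f))$. This transfers $\pm\gamma$ from one $\mu_U$ to an adjacent one. So we can arrange $\mu_U=0$ for every $U$.

Choose a ball $B_U \subset U$ that contains the images of all double points over $U$, and insert the kinks over the appropriate ball. We have $f^{-1}(B_U) = F_U \times B_U$ and $\pi_1(F_U) \cong \pi_1(X)$. The manifold $S^j \times B_U$ is simply connected. Hence the Whitney trick inside $F_U \times B_U$ removes all these double points by a regular homotopy relative to the boundary. Finally $(\ast)$ makes the embedding fiber preserving over each $B_U$. None of these homotopies moves the cap, so the result is horizontal.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:surg}}]
Put $s = \lfloor (n+1)/2 \rfloor \geq m+1$. By surgery below the middle dimension on $\Int W$, we may assume that $r$ is $s$--connected \cite[Theorem~1.2]{Wa}. Then $(W,X)$ is $(s-1)$--connected. By Proposition~\ref{prop:sec}~(1), $F_0 \to X'$ is $(m-2)$--connected. Since $F_0 \to X$ is $(m-1)$--connected, so are $r|_{X'}$ and the pair $(W,X')$.

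By handle trading from both ends \cite{WaG}, $W$ is built on $X'$ by handles of indices between $m$ and $\lfloor n/2 \rfloor + 1$, attached in increasing order. Thus $X$ is obtained from the good manifold $X'$ by surgeries on $k$--spheres with $m-1 \leq k \leq n/2$. Those with $2k<n$ preserve goodness, by Lemmas~\ref{lem:hor1} and \ref{lem:hor2}. This settles the case of odd $n$.

Let $n=2k$. Seen from $X$, the remaining handles have index $k$, and the normal map $r$ extends over them. Since $\pi_k(r|_X)=0$, their framed attaching spheres are regularly homotopic to trivial ones \cite[Theorem~1.1]{Wa}. By general position they form a trivial framed link. So the connected sum of $X$ with some copies of $S^k \times S^k$ is good.

It remains to show that $X_1$ is good whenever $X_1 \sharp (S^k \times S^k)$ is. By Lemma~\ref{lem:hor2}, the sphere $S^k \times \{\ast\}$ is regularly homotopic to a horizontal embedded sphere. The latter has trivial normal bundle, and it meets $\{\ast\} \times S^k$ algebraically once over $\Z[\pi_1(X_1)]$. By the Whitney trick, a handle attached along it cancels the trivial $k$--handle on $X_1 \times I$ whose belt sphere is $\{\ast\} \times S^k$. Hence surgery on the horizontal sphere yields $X_1$, and Lemma~\ref{lem:hor1} applies.
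\end{proof}

\section{Filling commutators}\label{section5}

Fix a space $X$ with a stable vector bundle $\tau$. A \emph{structure} on a smooth map $f : E \to U$ is a map $r : E \to X$ together with a stable isomorphism
$$TE \cong f^*TU \oplus r^*\tau .$$
A structure on a manifold is one on its map to a point. On a fiber bundle, a structure amounts to a family of structures on the fibers. Structures pull back along maps transverse to $f$.

Fix a compact connected $(d-2)$--manifold $K$ with a structure. The product structure on $K \times \R^2$ is called \emph{flat}.

\begin{defn}
A \emph{block} is a compact $d$--manifold $A$ with a structure, identified near its boundary with the flat $K \times I^2$. A \emph{loop of blocks} is a bundle of blocks over $S^1$, trivial near the boundaries of the fibers. It is \emph{fillable} if it extends to a proper image simple fold map $E \to D^2$ with a structure, which is trivial and flat near the boundaries of the fibers and has absolute indices at least $m-1$.
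\end{defn}

Blocks can be inserted into $K \times \R^2$ over disjoint squares, and moved around by translations. Cutting the result off over a large square gives a block again. We do not record the size of this square, since enlarging it only adds a collar. Fillability is preserved by free homotopies, products and inverses. So the fillable loops based at a given block form a normal subgroup of the group of homotopy classes of loops.

\begin{prop}\label{prop:comm}
Let $A$ be a block such that $K \to A$ is $(m-1)$--connected. Then the commutator of any two loops based at $A$ is fillable.
\end{prop}

The proof rests on a fillable loop that moves a copy of $A$ off itself.

\begin{lem}\label{lem:rot}
There is an image simple fold map $T \to S^1 \times [0,1]$ with a structure, trivial and flat near the boundaries of the fibers, with the following properties.
\begin{enumerate}
\item Its singular values are circles $S^1 \times \{t\}$, and its absolute indices are at least $m-1$.
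\item Over $S^1 \times \{0\}$, it is the constant loop at the flat block.
\item Over $S^1 \times \{1\}$, it is a loop $\sigma$ based at a block $A^*$ that consists of four blocks inserted over disjoint squares. The first of these is $A$, and the monodromy carries the first onto the third.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat A$ be $K \times \R^2$ with $A$ inserted over $[2,3]^2$. Extend the coordinates $(\rho,\kappa)$ of $\R^2$ over $A$, with values in $[2,3]$. The block $A$ is a cobordism, relative to the boundary, between its faces $\kappa=2$ and $\kappa=3$, and it is $(m-1)$--connected relative to both. By handle trading \cite{WaG}, we can take $\kappa$ to be a Morse function with indices in $\{m-1,m,m+1\}$. In particular, its levels in $\{\rho \geq 0\}$ are connected.

Choose an even function $\psi : \R \to [0,\infty)$ with $\psi(u)=u^2$ near $0$, with $\psi'>0$ on $(0,\infty)$, and with $\psi(u)=u$ for $u \geq 1$. Then
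$$\mathcal D = \{(a,u) \in \hat A \times \R \mid \rho(a) = \psi(u)\}$$
is the double of $\{\rho \geq 0\}$ along $\{\rho=0\}$.

We apply the splitting theorem of Borodzik, N\'emethi and Ranicki \cite[Theorem~3.1]{BNR} to $\kappa$ on $\{\rho \geq 0\}$. It says that an interior critical point of index $i \neq 0,d$, which is joined to the boundary by an arc in its level, can be replaced near that arc by two boundary critical points of index $i$. The local model is $y^3 - x^2y + sy$ plus a nondegenerate quadratic form in the other variables, where the boundary is $x=0$ and the parameter $s$ changes sign. This model is even in $x$.

We thus obtain a Morse function on $\mathcal D$ that is invariant under $u \mapsto -u$, has all its critical points on $u=0$, and has indices in $\{m-1,m,m+1\}$. After an invariant perturbation, its critical values are distinct. Being even in $u$, it comes from a smooth function $\kappa'$ on $\hat A$. There is a compact set $C \subset \Int \hat A$ outside which $\hat A$ is flat and $\kappa'=\kappa$ is the coordinate. We can arrange that $\rho<4$ and $1<\kappa,\kappa'<4$ on $C$.

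Define functions $\kappa_t$, $0 \leq t \leq 1$, in two stages. First let $\kappa_t = \kappa' - c(t)$, where $c(t)$ decreases from $5$ to $0$, with nonzero derivative while it lies in $[1,4]$. Then keep $c(t)=0$ and interpolate linearly from $\kappa'$ to $\kappa$. With $S^1 = \R/\pi\Z$ and $\R^2 = \mathbb{C}$, put
$$T = \{(a,z,\omega,t) \in \hat A \times \R^2 \times S^1 \times [0,1] \mid \rho(a) = \psi(u),\ \kappa_t(a) = \psi(v)\},$$
where $u+iv = e^{-i\omega}z$. This is well defined since $\psi$ is even. Map $T$ to $S^1 \times [0,1]$ by $(\omega,t)$.

For fixed $\omega$, the fibers in the first stage are the levels of the Morse function $\kappa' - \psi(v)$ on $\mathcal D \times \R$. Its critical points lie on $z=0$ and have distinct values and indices in $\{m,m+1,m+2\}$. In the second stage there are no singular points: either $\psi'(v) \neq 0$, or $\kappa_t(a)=0$ and so $a \notin C$. This proves (1).

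Let $O \subset T$ be the set where $a \notin C$, together with the set where $t=1$ and $a$ lies outside $A$ or near $\partial A$. On $O$ we have
$$a = (x,\ \psi(u),\ \psi(v)+c(t)), \qquad x \in K,$$
so $(x,z)$ identifies the fibers of $O$ with subsets of $K \times \R^2$. The set $O$ contains the part $t=0$, the part $|z| \geq 10$, and a neighborhood of the boundaries of the fibers. The fiber over $(0,1)$ is $K \times \R^2$ with four copies of $A$ inserted over the squares $2 \leq |u|,|v| \leq 3$. The monodromy at $t=1$ is $z \mapsto -z$, untwisted where $|z|$ is large.

It remains to define the structure. The two equations frame the normal bundle of $T$. So they give a stable isomorphism $\Pi$ from the tangent bundle of $T$ to the pullback of $T\hat A \oplus T(S^1 \times [0,1])$. On $O$, the manifold $T$ is the graph of the $\R^2$--valued function $(\psi(u),\psi(v)+c(t))$. Scaling the differential of this function to zero, and then rotating one plane $\R^2$ into the other, deforms $\Pi|_O$ to the obvious identification of $TK \oplus \R^2 \oplus T(S^1 \times [0,1])$ with itself. Extend this homotopy over $T$, shrinking $O$ slightly if necessary.

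Now any structure $\ell'$ on $\hat A$ that is flat outside $A$ and near $\partial A$ induces, through $\Pi$, a structure on $T$ that is flat on $O$. On the copy of $A$ in the first quadrant, the induced structure is $\ell' \circ \Pi_A$. Here $\Pi_A$ is a stable automorphism of $TA$ that is independent of $\ell'$ and is the identity near $\partial A$. If $\ell$ is the given structure on $A$, then the choice $\ell' = \ell \circ \Pi_A^{-1}$ gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:comm}}]
Write $A \cdot A^*$ for the block obtained by inserting $A$ and $A^*$ side by side, and use the same notation for families. The family $A \cdot T$ shows that $A \cdot \sigma$ is fillable. Conjugate this loop by a loop of translations that exchanges the left copy of $A$ with the first block of $A^*$. We get a fillable loop $\sigma'$ whose monodromy $h$ moves the left copy of $A$ off itself.

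Let $x,y$ be loops based at $A$, and put $x_1 = x \cdot A^*$ and $y_1 = y \cdot A^*$. These loops are constant outside the left copy of $A$. The loop $\sigma'$ is given by $h$ and a path of structures $\ell_t$ on $A \cdot A^*$ from $\ell_0$ to $h^*\ell_0$. By homotopy extension, $x_1$ can be deformed through loops that are based at $\ell_t$ and are constantly equal to $\ell_t$ outside $A$. Hence the conjugate $x_2$ of $x_1$ by $\sigma'$ is homotopic to a loop that is constant outside $h(A)$. Therefore $x_2$ commutes with $y_1$.

Modulo fillable loops we have $x_1 = x_2$. So $[x_1,y_1] = [x,y] \cdot A^*$ is fillable. Let $T_0 \to [0,1]$ be the part of $T$ where $\omega=0$. Then $[x,y] \cdot T_0$ is an image simple fold map over an annulus that joins $[x,y]$ to $[x,y] \cdot A^*$. Thus $[x,y]$ is fillable.
\end{proof}

\section{Relation to moduli spaces of manifolds}\label{section6}

We now produce the manifold $X'$ of Proposition~\ref{prop:surg}.

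\begin{prop}\label{prop:bord}
Let $K$ be a compact connected $(d-2)$--manifold with handles of index at most $m-1$. Let $X$ be bordered by $F_0 = K \times I^2$, with $F_0 \to X$ being $(m-1)$--connected. Suppose that $X$ has a formal image simple fold map $(H,g,\varphi)$ whose absolute indices all equal $m$, with $g(H) \subset \Int D^p$ and with $\varphi = d\,\pr$ near $\partial X$. Then there are $X'$ and $W$ satisfying \textup{(1)} and \textup{(2)} of Proposition~\textup{\ref{prop:surg}}.
\end{prop}

A map is \emph{acyclic} if it induces an isomorphism on homology for every local coefficient system on its target. It is then bijective on $\pi_0$ and surjective on $\pi_1$. We need two standard properties of an acyclic inclusion $\cG \subset \cP$ of CW complexes; see \cite[\S3]{HH}.
\begin{itemize}
\item[(A)] A map from $\cG$ to another space extends over $\cP$ if it kills the kernel of $\pi_1(\cG) \to \pi_1(\cP)$ at every base point.
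\item[(B)] Two maps from $\cP$ that agree on $\cG$ are homotopic relative to $\cG$.
\end{itemize}
Property (B) follows from obstruction theory, since the cohomology of $(\cP,\cG)$ vanishes for all local coefficients.

For a map $\theta : B \to BO(2m)$, a \emph{$\theta$--structure} on a $2m$--manifold is a bundle map from its tangent bundle to the bundle classified by $\theta$. A $\theta$--structure on a connected sum with $S^m \times S^m$ is \emph{admissible} if its restriction to a tubular neighborhood of each of the two core spheres extends over $\R^{2m}$, for some embedding of that neighborhood into $\R^{2m}$. We write $MT\theta$ for the Thom spectrum of the inverse of the bundle classified by $\theta$.

\begin{thm}[Galatius--Randal-Williams {\cite[Theorem~1.5]{GRW}}]\label{thm:GRW}
Let $B$ be path connected, and let $P$ be a nonempty closed $(2m-1)$--manifold with a $\theta$--structure on its collar. Consider the moduli space of all compact $\theta$--manifolds with boundary $P$ whose map to $B$ is $m$--connected, and suppose that it is nonempty. Form the homotopy colimit under successively gluing on copies of $(P \times I) \sharp (S^m \times S^m)$ with admissible $\theta$--structures. Then the Pontryagin--Thom map from this homotopy colimit to $\Omega^\infty MT\theta$ is acyclic.
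\end{thm}

The manifold $P$ need not be connected. The target is naturally the space of paths in $\Omega^{\infty-1}MT\theta$ from the base point to the point defined by $P$, and we use it in this form.

\begin{proof}[Proof of Proposition~\textup{\ref{prop:bord}}]
\emph{Step 1: the structures.} Extend $g$ to a smooth bordered map $X \to D^p$, and put $\tau = TX - \R^p$. Then $g$ has a tautological structure in the sense of \S\ref{section5}.

Let $\theta : B \to BO(d)$ be the homotopy pullback of $\tau : X \setminus H \to BO$ along $BO(d) \to BO$. The map $B \to X$ is $d$--connected. A $\theta$--structure on a $d$--manifold is the same, up to contractible choice, as a structure with values in $X \setminus H$. The rank $d$ bundle $\ker\varphi$ defines a lift $X \setminus H \to B$. Near $H$ and $\partial X$, this is the lift given by the tangent bundles of the fibers of $g$.

Put $Q = \partial F_0$. After a homotopy of the structure near $\partial X$, we may assume that it is flat near $Q \times D^p$, and independent of the point of $D^p$ there. Its underlying map $X \to X$ remains homotopic to the identity.

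\emph{Step 2: an end.} The module $\pi_m(X,F_0)$ is finitely generated over $\Z[\pi_1(X)]$. The boundaries of its generators are represented by disjoint embedded $(m-1)$--spheres in $Q$. Their normal bundles have rank $m$, so they can be framed compatibly with the given stable trivializations. Attaching $m$--handles gives a $\theta$--cobordism $S$ starting at $Q$ such that $F_0 \cup S \to B$ is $m$--connected.

Let $S' = (Q \times I) \sharp (S^m \times S^m)$, with an admissible structure that extends the given one on its initial boundary. Denoting mirror images by bars, put
$$R = S \cup \bar S \cup S' \cup \bar S' \cup S' \cup \bar S' \cup \cdots .$$
The doubles get their structures from $S \times I$ and $S' \times I$, and $\bar S'$ is again admissible. Each double ends in $Q$ with its flat structure. If $R_0$ is an initial segment of $R$ consisting of whole doubles, then these products give a cobordism $V$ with a structure, relative to the boundary, from $Q \times I$ to $R_0$. It has only handles of index $m$.

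\emph{Step 3: the moduli spaces.} Use the normal form of \S\ref{section2}, and write $w = w_+ + w_-$ for the decomposition into eigenvectors of $J$. For small $\varepsilon$, put
$$Y = \{\,|\langle Jw,w\rangle| \leq \varepsilon,\ |w_+|\,|w_-| \leq \varepsilon\,\} \subset X, \qquad \Sigma = g(Y) = c(H \times [-\varepsilon,\varepsilon]).$$
Let $Y_b$ be the fiber of $Y \to \Sigma$ over $b$. The boundaries $P_b$ of these fibers form a bundle over $\Sigma$ with fiber $S^m \times S^{m-1}$. For $b \in \partial\Sigma$, the fiber $Y_b$ is $S^m \times D^m$ or $D^{m+1} \times S^{m-1}$.

Let $\cN$ be the moduli space of $\theta$--manifolds with boundary $Q$ whose map to $B$ is $m$--connected, stabilized along $R$. We regard its points as manifolds without boundary that agree with $R$ outside a compact set. For $b \in \Sigma$, define $\cN_b$ in the same way, with the additional boundary $P_b$. The space $\cN$ contains $F_0 \cup R$, and a connected sum with $S^m \times D^m$ shows that $\cN_b$ is nonempty. Theorem~\ref{thm:GRW} gives acyclic Pontryagin--Thom maps
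$$\cN \to \Omega, \qquad \cN_b \to \Omega_b,$$
whose targets are equivalent to $\Omega^\infty MT\theta$. The $\cN_b$ and the $\Omega_b$ are the fibers of two fibrations over $\Sigma$.

For a compact manifold $U$, maps $U \to \Omega$ classify, up to cobordism, maps $E \to U$ with a structure lifted to $B$, which agree with $R \times U$ outside a compact set. These maps need not be submersions. The $\Omega_b$ classify the same objects with an additional boundary pulled back from the bundle of the $P_b$. Let $Z$ be the analogue of $\Omega$ for structures with values in $X$, with no lift to $B$.

For $b \in \partial\Sigma$, gluing in $Y_b$ defines maps $\cN_b \to \cN$ and $\Omega_b \to \Omega$. The first preserves $m$--connectivity, because $Y_b$ is built on $P_b$ by cells of dimension at least $m$. Use these maps to form the homotopy pushouts
$$\cG = \cN \cup \bigcup_{b \in \Sigma} \cN_b, \qquad \cP = \Omega \cup \bigcup_{b \in \Sigma} \Omega_b .$$
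We use the usual models here. Manifolds are embedded in a Euclidean space of large dimension, with $Y_b$ and the rest of a fiber on opposite sides of a hyperplane, and the points of $\Omega$, $\Omega_b$ and $Z$ are maps into Thom spaces. Gluing then commutes with the Pontryagin--Thom construction. So we get a map $\alpha : \cG \to \cP$, which is acyclic by the Mayer--Vietoris sequence. Passing to CW approximations and a mapping cylinder, we treat $\alpha$ as an inclusion.

Gluing in the collapse map of the whole family $Y \to \Sigma$, and forgetting the lift to $B$, gives a map $\zeta : \cP \to Z$. The space $\cG$ carries a tautological family, whose fiber is $C$ over $C \in \cN$ and is $C \cup Y_b$ over $C \in \cN_b$. Its singularities are those pulled back from $Y \to \Sigma$, and its Pontryagin--Thom map is $\zeta|_\cG$.

The map $X \cup (R \times D^p) \to D^p$ defines a map $s : D^p \to \cP$. Outside $\Sigma$ we take its collapse map, and over $\Sigma$ we take the collapse map of the complement of $Y$. Both use the lift given by $\ker\varphi$. On $\partial D^p$ the map $s$ lands in $\cN$, where it classifies the bundle with fiber $F_0 \cup R$. The composite $\zeta \circ s$ classifies $X \cup (R \times D^p)$ with its structure.

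\emph{Step 4: undoing the plus construction.} The fundamental groups of $\Omega$ are abelian. So the kernel of $\pi_1(\cN) \to \pi_1(\Omega)$ is the commutator subgroup, at every base point. The maps $\cN_b \to \Omega_b$ are bijective on $\pi_0$ and surjective on $\pi_1$. By the van Kampen theorem, the kernel of $\pi_1(\alpha)$ is therefore normally generated by commutators of loops in the components of $\cN$.

Let $\cY$ be obtained from $\cG$ by attaching a $2$--cell along each such commutator. Any two loops in $\cN$ are constant far out along $R$. Cutting $R$ at the end of a double turns them into loops of blocks $A$. The map $A \to X$ is $m$--connected, so $K \to A$ is $(m-1)$--connected. By Proposition~\ref{prop:comm}, the tautological family extends over each $2$--cell as an image simple fold map with a structure. This extends $\zeta|_\cG$ to a Pontryagin--Thom map $\beta : \cY \to Z$.

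By (A), the inclusion $\cG \subset \cY$ extends to a map $\eta : \cP \to \cY$. By (B), $\beta \circ \eta$ is homotopic to $\zeta$ relative to $\cG$. Put $u = \eta \circ s : D^p \to \cY$. Then
\begin{equation}\label{eq:PT}
\beta \circ u \simeq \zeta \circ s \quad \text{relative to } \partial D^p .
\end{equation}
Deform $u$ slightly, relative to $\partial D^p$, so that the induced maps from open subsets of $D^p$ to $\Int\Sigma$ and to the open $2$--cells are smooth near the singular values and transverse to them. These open subsets are pairwise disjoint. Away from the singular parts the family is a fiber bundle, which we may take to be smooth. Hence the pullback of the family along $u$ is an image simple fold map, with absolute indices at least $m-1$.

\emph{Step 5: removing the end.} By (\ref{eq:PT}), this pullback is cobordant, with its structure, to $X \cup (R \times D^p)$. The cobordism is a product over $\partial D^p$ and outside a compact set. Cut $R$ off after a long segment $R_0$ as in Step~2. Both manifolds then have the fiber $F_0 \cup R_0$ over $\partial D^p$. Attach
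$$\bigl((F_0 \times I) \cup V\bigr) \times S^{p-1}$$
to both, and extend the cobordism by a product.

The first manifold becomes a manifold $X'$ bordered by $F_0$. We extend its map over an annulus by means of a Morse function on $V$ with distinct critical values. This adds concentric spheres of folds of absolute index $m$, so (1) holds. The second manifold becomes cobordant to $X$, by means of $V \times D^p$. All these cobordisms carry structures, and $\tau \oplus \R^p = TX$. So (2) holds.
\end{proof}

\section{Maps into $\R^p$}\label{section7}

We can now prove the main result.

\begin{thm}\label{thm1}
Let $p \geq 2$, and let $M$ be a closed connected manifold of dimension $n \geq 6p$, with $n-p=2m$ even. The following are equivalent.
\begin{enumerate}
\item $M$ admits an image simple fold map into $\R^p$.
\item $M$ admits a fold map $f$ into $\R^p$ such that $f|_{S(f)}$ is regularly homotopic to an embedding.
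\item $M$ admits a formal image simple fold map.
\end{enumerate}
Suppose that these conditions hold, and let $h$ be a Morse function on $M$. Then the map in \textup{(1)} can be chosen so that its singular values consist of
\begin{itemize}
\item concentric round spheres, one of absolute index $i$ for each critical point of $h$ of index $i<m$, with the indices nondecreasing toward the center, and
\item hypersurfaces in the innermost ball, of absolute indices greater than $m-p$.
\end{itemize}
\end{thm}

\begin{rk}
If $M$ is $k$--connected with $1 \leq k \leq m-p$, then by Smale \cite{Sm} we can choose $h$ without critical points of indices $1,\ldots,k$. The resulting image simple map has no folds of absolute indices $1,\ldots,k$. Compare \cite[\S7]{Sa}, where such folds are eliminated for $p=2$ and $n$ odd, with crossings allowed.
\end{rk}

\begin{proof}[Proof of Theorem~\textup{\ref{thm1}}]
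Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:formal}. Assume (3). By the same lemma, there is a formal image simple fold map $(H,g,\varphi)$ whose absolute indices all equal $m$. After scaling, $g(H) \subset \Int D^p$.

Let $L$ be the $(m-1)$--skeleton of a cell structure given by $h$. By general position, the $(m-1)$--connected map $L \to M$ misses $H$. There is a compact $(2m-2)$--manifold $K \simeq L$, with one handle for each cell, whose stable tangent bundle is the pullback of $\ker\varphi$. Indeed, for $i \leq m-1$ the attaching maps of the $i$--cells are represented by disjoint embeddings in the boundary of the part already built. Their normal bundles have rank $2m-2-i \geq i$, so they admit framings in any prescribed stable class.

Put $F_0 = K \times I^2$. By immersion theory and general position, the map $K \to M \setminus H$ is homotopic to the core of an embedding $F_0 \times D^p \subset M \setminus H$ with any prescribed stable differential. We choose it so that $\varphi$ is homotopic on $F_0 \times D^p$ to $d\,\pr \oplus (-\id_\R)$.

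Let $X$ be the closure of $M \setminus (F_0 \times D^p)$. Reflection in a bicollar of the common boundary makes $X$ bordered by $F_0$. The differential of this reflection reverses a trivial line bundle. Rotating that line into the extra summand $\R$ shows that, near $\partial X$, the epimorphism $\varphi$ is homotopic to the differential of the bordering projection. So we may assume that they are equal there.

The inclusion $X \to M$ is $(m+p)$--connected by general position. Hence $F_0 \to X$ is $(m-1)$--connected. By Propositions~\ref{prop:bord} and \ref{prop:surg}, there is a bordered image simple fold map $X \to D^p$ with absolute indices greater than $m-p$. Together with the projection, it defines such a fold map on
$$\hat X = X \cup_{\partial F_0 \times D^p} (F_0 \times D^p),$$
now with closed fibers.

The manifold $\hat X$ is $M$ cut open along $F_0 \times S^{p-1}$. Therefore
$$M \cong \hat X \cup \bigl((F_0 \times I) \times S^{p-1}\bigr),$$
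glued along $\partial(F_0 \times I) \times S^{p-1}$ by the product identification. The handles of $K$ give a Morse function $h' : F_0 \times I \to [1,2]$ with $(h')^{-1}(1) = \partial(F_0 \times I)$. We choose it with distinct critical values, so that $-h'$ has one critical point of index $i$ for each $i$--handle, in the order of the indices. Extend the map by
$$(x,v) \mapsto h'(x)\,v, \qquad (x,v) \in (F_0 \times I) \times S^{p-1}.$$
The new singular values are the required concentric spheres.
\end{proof}

\begin{cor}\label{cor1}
Let $p \geq 2$ and $n \geq 6p$, with $n-p$ even. A closed connected $n$--manifold admits an image simple fold map into $\R^p$ if its tangent bundle is stably isomorphic to a bundle of rank $n-p$. This holds if the manifold is stably parallelizable, or has $p$ linearly independent vector fields.
\end{cor}

\begin{proof}
The hypothesis gives a formal image simple fold map with $H=\emptyset$.
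\end{proof}

\begin{cor}\label{cor2}
Let $n$ and $p$ be as above. Every closed hyperbolic $n$--manifold has a finite cover all of whose connected finite covers admit image simple fold maps into $\R^p$.
\end{cor}

\begin{proof}
By Sullivan \cite{Su}, there is a stably parallelizable finite cover. Apply Corollary~\ref{cor1} to its covers.
\end{proof}

By residual finiteness, these covers have unbounded volume. Thus in these dimensions no crossing of singular values is forced by the simplicial volume, in contrast with \cite{Gr}.

\begin{cor}\label{cor3}
A closed connected manifold of odd dimension $n \geq 19$ admits an image simple fold map into $\R^3$ if and only if it admits a fold map into $\R^3$. Such a map exists whenever the manifold is orientable and $n \equiv 3 \pmod 4$.
\end{cor}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:formal}~(3) and Theorem~\ref{thm1}. In the second, the manifold $M$ has two independent vector fields by a theorem of Thomas \cite{To}. Ando \cite{An} showed that a fold map $M \to \R^p$, $n \geq p \geq 2$, exists whenever there is a bundle epimorphism $TM \oplus \R \to \R^p$.
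\end{proof}

\begin{rk}
The bound $n \geq 6p$ comes from the use of Proposition~\ref{prop:sec} in Lemma~\ref{lem:hor2}, and we do not claim that it is optimal. For $p=2$ the method of \cite{Sa} needs no such bound, and it also treats a cusp and the target $S^2$. Our use of Theorem~\ref{thm:GRW} requires even dimensional fibers, and we make no assertion for odd $n-p$.
\end{rk}

\section{An obstruction from the singular point set}\label{section8}

The immersion of the singular point set is a known source of cobordism invariants of fold maps \cite{Ka}. Here we use it to show that Corollary~\ref{cor3} does not extend to all target dimensions.

\begin{thm}\label{thm2}
Let $d>0$ be a multiple of $8$. Let $M$ be the quotient of $SU(3) \times S^{d+1}$ by the involution $(A,v) \mapsto (\bar A,-v)$. Then the closed $(d+9)$--manifold $M$ admits a fold map into $\R^9$, but no image simple one.
\end{thm}

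\begin{proof}
The manifold $M$ is an $SU(3)$--bundle over $\R P^{d+1}$, with a section given by the identity matrix. Let $\lambda$ be the tautological line bundle, and put $a = w_1(\lambda)$. Complex conjugation acts on $\mathfrak{su}(3)$ with eigenspaces of dimensions $3$ and $5$ for the eigenvalues $+1$ and $-1$. So $TM$ is the pullback of $T\R P^{d+1} \oplus \R^3 \oplus 5\lambda$. This bundle has rank $d+9$ over a base of dimension $d+1$, so it has $8$ independent sections. By Ando's theorem, $M$ has a fold map into $\R^9$. Moreover
$$w_{d+1}(M) = \binom{d+7}{6}a^{d+1} = a^{d+1},$$
which is Poincar\'e dual to a fiber.

Conjugation acts trivially on $H^3(SU(3);\Z) \cong \Z$. Because of the section, a generator survives in the Serre spectral sequence and extends to a class $x \in H^3(M;\Z)$. Modulo $2$, the class $x\,Sq^2x$ is nonzero on $SU(3)$. For any fold map $f : M \to \R^9$, the manifold $S(f)$ is dual to $w_{d+1}(M)$, by Thom \cite{T}. Hence
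\begin{equation}\label{eq:one}
\langle x\,Sq^2x,\,[S(f)]\rangle = 1 .
\end{equation}

Suppose that $H=S(f)$ embeds in $S^9$. Color the complementary regions alternately, so that $S^9 = U_+ \cup_H U_-$. By the Mayer--Vietoris sequence, $x|_H = x_+ + x_-$, where $x_\pm$ is an integral class that extends over $U_\pm$. The class $x_\pm Sq^2x_\pm$ vanishes on $[H]$, because $H$ bounds $U_\pm$. Since $Sq^1x_\pm=0$, the Cartan formula gives
$$x_+Sq^2x_- + x_-Sq^2x_+ = Sq^2(x_+x_-).$$
This also vanishes on $[H]$, since the Wu classes of the stably parallelizable manifold $H$ are zero in positive degrees. So $x\,Sq^2x$ vanishes on $[H]$, contradicting (\ref{eq:one}).
\end{proof}

For $d \geq 48$, these manifolds lie in the range of Theorem~\ref{thm1}.

\begin{thebibliography}{99}

\bibitem{An} Y.~Ando, \emph{Existence theorems of fold-maps}, Japan. J. Math. \textbf{30} (2004), 29--73.

\bibitem{BS} R.~\.{I}.~Baykur and O.~Saeki, \emph{Simplifying indefinite fibrations on $4$--manifolds}, Trans. Amer. Math. Soc. \textbf{376} (2023), 3011--3062.

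\bibitem{BNR} M.~Borodzik, A.~N\'emethi and A.~Ranicki, \emph{Morse theory for manifolds with boundary}, Algebr. Geom. Topol. \textbf{16} (2016), 971--1023.

\bibitem{BLR} D.~Burghelea, R.~Lashof and M.~Rothenberg, \emph{Groups of automorphisms of manifolds}, Lecture Notes in Math., vol.~473, Springer, 1975.

\bibitem{El} Y.~Eliashberg, \emph{Surgery of singularities of smooth mappings}, Math. USSR Izv. \textbf{6} (1972), 1302--1326.

\bibitem{EGM} Y.~Eliashberg, S.~Galatius and N.~Mishachev, \emph{Madsen--Weiss for geometrically minded topologists}, Geom. Topol. \textbf{15} (2011), 411--472.

\bibitem{GRW} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. \textbf{186} (2017), 127--204.

\bibitem{Go} T.~Goodwillie, \emph{Calculus II: Analytic functors}, $K$--Theory \textbf{5} (1992), 295--332.

\bibitem{GKK} T.~Goodwillie, M.~Krannich and A.~Kupers, \emph{Stability of concordance embeddings}, arXiv:2207.13216.

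\bibitem{Gr} M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 1: Homology versus volume in the spaces of cycles}, Geom. Funct. Anal. \textbf{19} (2009), 743--841.

\bibitem{HH} J.-C.~Hausmann and D.~Husemoller, \emph{Acyclic maps}, Enseign. Math. \textbf{25} (1979), 53--75.

\bibitem{Hu} J.~F.~P.~Hudson, \emph{Concordance, isotopy, and diffeotopy}, Ann. of Math. \textbf{91} (1970), 425--448.

\bibitem{Ka} B.~Kalm\'ar, \emph{Cobordism of fold maps, stably framed manifolds and immersions}, arXiv:0803.1666.

\bibitem{Ki} N.~Kitazawa, \emph{Fold maps with singular value sets of concentric spheres}, Hokkaido Math. J. \textbf{43} (2014), 327--359.

\bibitem{SSS} R.~Sadykov, O.~Saeki and K.~Sakuma, \emph{Obstructions to the existence of fold maps}, J. London Math. Soc. \textbf{81} (2010), 338--354.

\bibitem{Sa96} O.~Saeki, \emph{Simple stable maps of $3$--manifolds into surfaces}, Topology \textbf{35} (1996), 671--698.

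\bibitem{Sa} O.~Saeki, \emph{Simplifying generic smooth maps to the $2$--sphere and to the plane}, arXiv:2407.10145.

\bibitem{SS} O.~Saeki and R.~Sadykov, \emph{On the number of components of folds of image simple fold maps}, Ensaios Mat. \textbf{42} (2026), 1--28.

\bibitem{Sm} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem{Su} D.~Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, in Geometric topology (Athens, Ga., 1977), Academic Press, 1979, 543--555.

\bibitem{T} R.~Thom, \emph{Les singularit\'es des applications diff\'erentiables}, Ann. Inst. Fourier \textbf{6} (1956), 43--87.

\bibitem{To} E.~Thomas, \emph{Vector fields on manifolds}, Bull. Amer. Math. Soc. \textbf{75} (1969), 643--683.

\bibitem{Th} W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem{WaG} C.~T.~C.~Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. \textbf{3} (1971), 597--604.

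\bibitem{Wa} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second edition, Math. Surveys Monogr., vol.~69, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
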